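\documentclass[pre,twocolumn,amsmath,amssymb,nofootinbib]{revtex4}
\usepackage{bm}

\begin{document}

\title{Gapless gauge correlations in multicomponent compact
Abelian-Higgs lattice models}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the three-dimensional lattice Abelian-Higgs model with a
compact U(1) gauge field and an $N$-component scalar field of unit
length and charge, $N\ge2$. In the accepted picture, its two phases
differ by the condensation of a bilinear operator $Q$, while gauge
correlations remain massive at all finite couplings. We prove that
they do not remain massive. For every $N\ge2$ and all positive
couplings, Wilson loops generate the entire singlet sector of the
infinite-volume transfer matrix. As a consequence, their correlation
length is at least half that of $Q$. It diverges at any transition
with a divergent susceptibility, and it is infinite in the whole
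ordered phase, which we show to exist for every gauge coupling. We
also obtain the exact low-temperature limit of the plaquette
correlation, which decays as the inverse sixth power of the distance.
The length extracted from Wilson lines and Polyakov loops is instead
always finite, in agreement with the simulations, but it does not
measure the gap.
\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

Scalar fields interacting with an Abelian gauge field provide
effective descriptions of superconductors and quantum
antiferromagnets~\cite{MV-04,BPV-review}. A basic question about these
systems is whether the gauge field takes part in their long-distance
behavior. We address it in the compact lattice Abelian-Higgs (AH)
model. Its variables are unit vectors $z_x\in\mathbb{C}^N$ on the
sites of the cubic lattice and phases $\lambda_{x,\mu}$ on the links.
Their weight is $e^{-H}$, with
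\begin{equation}
H=-K\sum_{x,\mu}{\rm Re}\,(\bar z_x\cdot\lambda_{x,\mu}z_{x+\hat\mu})
-2\beta_g\sum_p\cos\theta_p ,
\label{ham}
\end{equation}
where $K=2N\beta$ and $e^{i\theta_p}$ is the product of the links
around the plaquette $p$. The order parameter and its correlation
function are
\begin{equation}
Q^{ab}_x=\bar z^a_xz^b_x-{\delta^{ab}\over N},\qquad
G(x)=\langle{\rm Tr}\,Q_0Q_x\rangle .
\end{equation}
The system is ordered when $M^2=\lim_{|x|\to\infty}G(x)$ is positive.

Pelissetto and Vicari~\cite{PV-19} simulated this model for $N=2$ and
$4$. They found a disordered and an ordered phase, separated by a line
of Heisenberg transitions for $N=2$ and of first-order transitions for
$N=4$. They also found that Wilson lines and loops decay exponentially
with their length, on a finite scale $\xi_z$. They concluded that the
gauge sector is massive in both phases and along the transition line.
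A gauge-boson mass had been estimated earlier for $N=2$~\cite{TIM-05}.

Later work has retained this picture. In the classification reviewed
in Ref.~\cite{BPV-review}, gauge correlations are gapped in Higgs
phases and short ranged at transitions of Landau-Ginzburg-Wilson (LGW)
type. Bonati and Vicari~\cite{BV-26} argue, neglecting the
fluctuations of $Q$, that in the ordered phase the gauge field behaves
as in the model with $N=1$. For the latter, a mass gap at large
$\beta$ is a theorem~\cite{OS-78,FS-79}.

Here we show that the gauge sector behaves differently for $N\ge2$.
Let $W_{\cal C}$ be the Wilson loop along an arbitrary closed lattice
path ${\cal C}$. We define the gauge mass $m_g=1/\xi_g$ in the
standard way, as the supremum of the rates $m\ge0$ such that
\begin{equation}
\big|\langle W_{\cal C}W_{{\cal C}'+t\hat1}\rangle
-\langle W_{\cal C}\rangle\langle W_{{\cal C}'}\rangle\big|
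\le A_{{\cal C}{\cal C}'}\,e^{-mt}
\label{mg}
\end{equation}
for all ${\cal C},{\cal C}'$ and $t\ge0$. No condition is imposed on
the constants $A_{{\cal C}{\cal C}'}$. For all $N\ge2$, $\beta>0$ and
$\beta_g>0$, we prove the following statements in infinite volume.

(i) Wilson loops are complete. They span the same subspace of the
transfer-matrix Hilbert space as all gauge- and U($N$)-invariant local
observables.

(ii) With $|x|=\max_\mu|x_\mu|$, we have
\begin{equation}
|G(x)-M^2|\le e^{-|x|/(2\xi_g)} .
\label{main}
\end{equation}
Thus $\xi_g$ diverges whenever the susceptibility does. Moreover,
coexisting phases with different $M$ differ in the average of some
Wilson loop.

(iii) If $M>0$, then $\xi_g=\infty$. If in addition the left-hand side
of Eq.~(\ref{mg}) tends to zero for all loops, the energies of the
states created by Wilson loops fill the half-line $[0,\infty)$. We
have $M>0$ for $\beta\ge6$, whatever $N$ and $\beta_g$ are.

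(iv) Let $\Phi_t=\sin\theta_p$, where $p$ is the plaquette at $t\hat1$
orthogonal to $\hat1$. At fixed $\beta_g$ and $t\ge2$,
\begin{equation}
\lim_{K\to\infty}K^2\langle\Phi_0\Phi_t\rangle
=8(N-1)[D(t,0,0)-D(t,1,1)]^2,
\label{tail}
\end{equation}
where $D$ is the Green function of the lattice Laplacian. For large
$t$ the right-hand side behaves as $(N-1)/(2\pi^2t^6)$.

The physical mechanism is familiar. Pairs of Goldstone bosons produce
long-range tails in channels that are massive in mean-field
theory~\cite{PP-73}, and the flux of the CP$^1$ gauge field is related
to the spin chirality~\cite{MV-04}. However, symmetry only allows the
gauge field to couple to such pairs. Statement (i) shows that no
singlet state can decouple from it, at any value of the couplings.
Statements (i)--(iii) involve no expansion and no assumption on the
transition, whose order we do not determine.

In Sec.~\ref{transfer} we introduce the transfer matrix and derive a
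factorization property. Statement (i) is proved in
Sec.~\ref{complete}. In Sec.~\ref{phases} we deduce (ii) and (iii),
and compare $\xi_g$ with $\xi_z$. We draw our conclusions in
Sec.~\ref{concl}. Appendix~\ref{appIR} contains an infrared bound and
App.~\ref{appLT} the proof of (iv).

\section{Transfer-matrix framework}
\label{transfer}

\subsection{States and observables}

By a state we mean a weak limit of the Gibbs measures on periodic
lattices of even size $L\to\infty$, or a convex combination of such
limits. The coupling $\beta$ may depend on $L$ and converge to its
given value, so that both sides of a first-order transition are
included. States satisfy the Dobrushin-Lanford-Ruelle (DLR) equations:
the conditional distribution of finitely many variables is
proportional to the Boltzmann factors that contain them. They have all
the symmetries of $H$. They are also reflection positive, both for
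planes of sites and for planes halfway between them~\cite{OS-78}.

A local function is a continuous function of finitely many variables.
We call it a singlet if it is gauge and U($N$) invariant. We set
\begin{equation}
w_{xy}=\bar z_x\cdot z_y,\qquad
q^\alpha_x=\bar z_x\cdot\sigma^\alpha z_x ,
\end{equation}
where the $n=N^2-1$ traceless hermitian matrices $\sigma^\alpha$
satisfy ${\rm Tr}\,\sigma^\alpha\sigma^\gamma=\delta^{\alpha\gamma}$.
Then ${\rm Tr}\,Q_xQ_y=\sum_\alpha q_x^\alpha q_y^\alpha
=|w_{xy}|^2-1/N$.

\subsection{Hilbert space in the temporal gauge}

We take $t=x_1$ as time and set all temporal links to 1, using the
gauge transformation that is trivial at $t=0$. By gauge invariance,
the resulting measure is the original one conditioned on these links
being 1. It satisfies the corresponding DLR equations and both
reflection positivities. It is invariant under translations, U($N$),
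and time-independent gauge transformations.

Let $\Theta$ be the reflection $t\to-t$ followed by complex
conjugation, and let $\tau$ be the unit time translation. The Hilbert
space ${\cal H}$ is obtained from the local functions supported in
$t\ge0$, not necessarily invariant, with scalar product
\begin{equation}
(F,F')=\langle\Theta F\;F'\rangle .
\end{equation}
We denote by $[F]$ the vector associated with $F$, and set
$\Omega=[1]$. The transfer matrix $T[F]=[\tau F]$ satisfies
$0\le T\le1$. Local functions of the time-zero variables act as
bounded multiplication operators. By the Stone-Weierstrass theorem,
repeated application of these operators and of $T$ to $\Omega$
generates ${\cal H}$.

\subsection{Local factorization}
\label{factor}

Let $\Gamma$ be a finite set of sites and spatial links. We denote by
$\omega_t$ its variables at time $t$, and by $L^2_\Gamma$ the $L^2$
space of their uniform measure. Let $V_\Gamma$ be the product of the
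Boltzmann factors that lie in the plane $t=0$ and involve $\omega_0$.
Consecutive times are coupled by
\begin{equation}
c(\omega,\omega')=\prod_{x\in\Gamma}e^{K{\rm Re}\,\bar z_x\cdot z'_x}
\prod_{\ell\in\Gamma}
e^{2\beta_g{\rm Re}\,\bar\lambda_\ell\lambda'_\ell}.
\end{equation}
This kernel defines an operator $C_\Gamma$ on $L^2_\Gamma$, which is
diagonal on products of spherical harmonics and Fourier modes. A
harmonic of degree $l$ contributes a factor
\begin{equation}
c_l={\rm const}\times I_{l+N-1}(K)
\label{cl}
\end{equation}
to the eigenvalue, and the $j$th Fourier mode contributes
$I_j(2\beta_g)$. Here $I_j$ is the modified Bessel function. All
eigenvalues are strictly positive.

Set $b=V_\Gamma^{1/2}c(\omega_0,\omega_1)$. Then $b\,\Theta b$ is the
product of all Boltzmann factors that contain $\omega_0$. Let $f,f'$
depend only on $\omega_0$, and let $F,F'$ be independent of
$\omega_0$. The DLR equations give
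\begin{equation}
(fF/b,\,f'F'/b)=(f,f')_{L^2_\Gamma}\,(F/b,\,F'/b).
\end{equation}
Such vectors span ${\cal H}$, so
${\cal H}=L^2_\Gamma\otimes{\cal H}'$. The algebra ${\cal B}_\Gamma$
of all bounded operators on $L^2_\Gamma$ therefore acts on ${\cal H}$.
Functions of $\omega_0$ act as before, and functions of the other
time-zero variables commute with ${\cal B}_\Gamma$. The actions for
$\Gamma\subset\Gamma'$ are compatible, because the ratio of the two
functions $b$ does not depend on the time-zero variables of $\Gamma$.

Now consider $T_\Gamma=V_\Gamma^{-1/2}TV_\Gamma^{-1/2}$. In the
average that defines $(fF/b,\,T_\Gamma f'F'/b)$, the denominators
cancel every Boltzmann factor containing $\omega_0$ or $\omega_1$,
except for $c(\omega_0,\omega_1)$. The function $\Theta F\,\tau F'$
depends on neither set of variables. Integrating over them gives
$(f,C_\Gamma f')$ times a form in $F,F'$. Hence
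\begin{equation}
T_\Gamma=C_\Gamma\otimes T',
\label{fact}
\end{equation}
with $T'$ bounded and nonnegative.

It follows that $T$ is injective. Indeed,
$\ker T=V_\Gamma^{-1/2}(L^2_\Gamma\otimes\ker T')$ is invariant under
multiplication by functions of $\omega_0$, for any $\Gamma$. The
projector onto $\ker T$ thus commutes with all time-zero functions and
with $T$. It annihilates $\Omega$, and so it vanishes. The absence of
zero modes of lattice gauge transfer matrices goes back to
L\"uscher~\cite{Luscher-77} in finite volume and to
Fredenhagen~\cite{Fredenhagen-85} in infinite volume; for the use of
local operators see also Ref.~\cite{FM-83}.

The unitary group $T_\Gamma^{is}$ is therefore well defined, and
Eq.~(\ref{fact}) gives
\begin{equation}
T_\Gamma^{-is}XT_\Gamma^{is}=C_\Gamma^{-is}XC_\Gamma^{is},
\qquad X\in{\cal B}_\Gamma .
\label{flow}
\end{equation}
The unknown operator $T'$ has dropped out. This identity reduces our
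problem to one about finitely many free rotators.

\section{Completeness of the Wilson loops}
\label{complete}

Let ${\cal G}\subset{\cal H}$ be the closed subspace generated by the
local functions of the links alone. Let ${\cal S}\supset{\cal G}$ be
the one generated by all U($N$)-invariant local functions. We shall
prove that ${\cal G}={\cal S}$, and impose gauge invariance at the
end.

Let $P$ be the projector onto ${\cal G}$, and let ${\cal M}$ be the
set of bounded operators that commute with $P$. It is a von Neumann
algebra. In particular, it is closed under weak limits, and it
contains the projector onto the common kernel of any family of its
elements. Clearly ${\cal M}$ contains $T$ and the functions of the
time-zero links. We enlarge this list in three steps.

\subsection{Nearest-neighbor bilinears}
\label{nn}

Consider a link $\lambda$ from $x$ to $y$ in the plane $t=0$, and set
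\begin{equation}
R_s=\exp\{K\,{\rm Re}\,[(e^{is}-1)\lambda w_{xy}]\}.
\end{equation}
Let $F$ be a function of the links in $t\ge0$. Denote by $\lambda_1$
the copy of $\lambda$ at $t=1$, and by $\rho(\lambda_1)$ the product
of the four plaquette weights that contain it. In the average
$\langle\Theta F'\,\tau(R_sF)\rangle$ we change variable,
$\lambda_1\to e^{-is}\lambda_1$. The factor $\tau R_s$ times the
hopping weight becomes the original hopping weight, while $\Theta F'$
is unaffected. Therefore
\begin{equation}
TR_s[F]=\left[{\rho(e^{-is}\lambda_1)\over\rho(\lambda_1)}\,
(\tau F)(e^{-is}\lambda_1)\right]\in{\cal G}.
\end{equation}
This gives $T(1-P)R_sP=(1-P)TR_sP=0$. Since $T$ is injective, $R_s$
preserves ${\cal G}$. Being self-adjoint, it belongs to ${\cal M}$.
Taking $\ln R_s$ at $s=\pi$ and $\pi/2$ we obtain
$\lambda w_{xy}\in{\cal M}$, and hence $w_{xy}\in{\cal M}$ for nearest
neighbors.

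In the rest of this section $\Gamma$ is a square of sites, with at
least two sites per side and no links. We have just shown that
$V_\Gamma$, and thus $T_\Gamma$, belongs to ${\cal M}$. By
Eq.~(\ref{flow}), the algebra ${\cal M}\cap{\cal B}_\Gamma$ is
invariant under conjugation by $C_\Gamma^{is}$.

\subsection{Angular momentum of a single spin}

We regard $z_x$ as a real unit vector $s_x\in\mathbb{R}^{2N}$, so that
$s_x\cdot s_y={\rm Re}\,w_{xy}$. Let $\Pi^x_l$ project onto the
harmonics of degree $l$ in $s_x$. We claim that
\begin{equation}
\Pi^x_l\in{\cal M}.
\label{Pil}
\end{equation}

For ${\bm l}=(l_x)_{x\in\Gamma}$ we set
$\Pi_{\bm l}=\prod_x\Pi^x_{l_x}$ and $E({\bm l})=-\sum_x\ln c_{l_x}$.
By Eq.~(\ref{cl}), the level spacings $a(l)=\ln(c_l/c_{l+1})$ satisfy
\begin{equation}
a(l)>0,\qquad a(l)=\ln(2l/K)+o(1)\quad(l\to\infty).
\label{spacing}
\end{equation}
In particular, $E$ is strictly increasing in each $l_x$.

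Let $f$ be a product of nearest-neighbor factors $s_x\cdot s_y$ in
$\Gamma$, of degree $k_x$ in $s_x$. The long-time average of
$e^{-i\epsilon s}C_\Gamma^{-is}fC_\Gamma^{is}$ converges weakly to
\begin{equation}
f_\epsilon=\sum_{E({\bm l}')-E({\bm l})=\epsilon}
\Pi_{{\bm l}'}f\,\Pi_{\bm l}\ \in{\cal M}.
\end{equation}
The block $\Pi_{{\bm l}'}f\Pi_{\bm l}$ vanishes unless
$l'_x\le l_x+k_x$ for all $x$. Define
$e_f({\bm l})=E({\bm l}+{\bm k})-E({\bm l})$. The strict monotonicity
of $E$ then gives
\begin{align}
f_\epsilon\Pi_{\bm l}&=0\qquad{\rm for}\ \epsilon>e_f({\bm l}),
\label{top1}\\
\Pi_{{\bm l}+{\bm k}}\,f_{e_f({\bm l})}
&=\Pi_{{\bm l}+{\bm k}}\,f\,\Pi_{\bm l}.
\label{top2}
\end{align}
In the second equation we used that any other contributing initial
level ${\bm l}''$ would have $l''_x\ge l_x$ for all $x$ and
$E({\bm l}'')=E({\bm l})$, which is impossible.

The operator (\ref{top2}) is injective on the range of $\Pi_{\bm l}$.
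To see this, identify harmonic polynomials with polynomials modulo the
ideal generated by the $s_x\cdot s_x$. The operator becomes
multiplication by $f$ in the quotient ring. For $2N\ge3$ the complex
quadric $s\cdot s=0$ is irreducible, and so is a product of such
quadrics. The ring therefore has no zero divisors, and each factor
$s_x\cdot s_y$ is nonzero in it.

Equations (\ref{top1}) and (\ref{top2}) now show that the common
kernel of the $f_\epsilon$ with $\epsilon>r$ is exactly the sum of the
levels with $e_f({\bm l})\le r$. Hence all spectral projectors of the
diagonal operator $e_f$ belong to ${\cal M}$. The same holds for
linear combinations of such operators.

Let $y\ne v$ be two neighbors of $x$ in $\Gamma$. For
$f=(s_x\cdot s_y)^k$ and $f'=s_x\cdot s_v$, the contributions of $y$
and $v$ cancel in the combination
\begin{equation}
e_{ff'}-e_f-e_{f'}=a(l_x+k)-a(l_x).
\end{equation}
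These functions, for $k=1,2,\ldots$, determine $l_x$. Suppose that
they all agreed at $l$ and at $l'>l$. Then $a(l'+k)-a(l+k)$ would be
independent of $k$, and hence zero by Eq.~(\ref{spacing}). The
sequence $a$ would be eventually periodic, while in fact it diverges.
This proves Eq.~(\ref{Pil}).

\subsection{General invariant operators}

Let $\Delta_y$ be the Laplacian on the sphere at $y$. For functions
linear in $s_y$, $f=A\cdot s_y$ and $f'=B\cdot s_y$, we have
$[[\Delta_y,f],f']=2\nabla f\cdot\nabla f'=2A\cdot B-2ff'$. For three
distinct sites this gives
\begin{equation}
[[\Delta_y,w_{xy}],w_{yv}]=4w_{xv}-2w_{xy}w_{yv}.
\label{comm}
\end{equation}
Multiply Eq.~(\ref{comm}) on the right by $\Pi^y_l$. Then $\Delta_y$
may be truncated to degrees at most $l+2$, and the truncation belongs
to ${\cal M}$. Summing over $l$, we find that
$w_{xy},w_{yv}\in{\cal M}$ implies $w_{xv}\in{\cal M}$. By induction
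along a path, $w_{xy}\in{\cal M}$ for all sites of the plane. These
bilinears separate the U($N$) orbits. Thus ${\cal M}$ contains all
continuous, and by weak closure all bounded measurable, invariant
functions of finitely many time-zero spins.

We extend this to all U($N$)-invariant $X\in{\cal B}_\Gamma$. Choose
$N$ spins outside $\Gamma$. Their Gram-Schmidt orthonormalization
defines, almost everywhere, a matrix $g\in{\rm U}(N)$. For any bounded
$f$, the function $\hat f=f(g^{-1}z_\Gamma)$ is invariant. Therefore
\begin{equation}
\hat f\,\Pi_{\bm 0}\,\overline{\hat f'}
=U_g\,|f\rangle\langle f'|\,U_g^{-1}\in{\cal M},
\end{equation}
where $U_g$ rotates the spins of $\Gamma$ by $g$ at fixed values of
the $N$ auxiliary spins. The operator $U_g$ is unitary, so by weak
closure $U_gXU_g^{-1}\in{\cal M}$ for every $X\in{\cal B}_\Gamma$. If
$X$ is invariant, this operator is $X$ itself.

\subsection{Equality of the gauge and singlet sectors}

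Let ${\cal K}_\Gamma$ be the closed span of ${\cal B}_\Gamma{\cal G}$,
and let ${\cal K}$ be the closure of the union of these spaces. Each
${\cal K}_\Gamma$ is invariant under functions of the spins of
$\Gamma$ and of the time-zero links. By Eq.~(\ref{flow}) it is also
invariant under $T_\Gamma^{is}$, and hence under $T_\Gamma$.

Let $\Gamma'$ contain $\Gamma$ and its neighbors. The operator
$(V_{\Gamma'}/V_\Gamma)^{1/2}$ preserves ${\cal K}_\Gamma$, because it
belongs to ${\cal M}$ and commutes with ${\cal B}_\Gamma$. The
operator $V_\Gamma^{1/2}$ preserves ${\cal K}_{\Gamma'}$. Thus
\begin{equation}
T{\cal K}_\Gamma
=V_{\Gamma'}^{1/2}T_{\Gamma'}V_{\Gamma'}^{1/2}{\cal K}_\Gamma
\subset V_{\Gamma'}^{1/2}{\cal K}_{\Gamma'}\subset{\cal K}.
\end{equation}
So ${\cal K}$ contains $\Omega$ and is invariant under $T$ and all
time-zero functions. We conclude that ${\cal K}={\cal H}$.

Suppose that $\zeta\in{\cal S}$ is orthogonal to ${\cal G}$, and take
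$X\in{\cal B}_\Gamma$ and $\psi\in{\cal G}$. Both vectors are U($N$)
invariant, so $(\zeta,X\psi)=(\zeta,X_{\rm av}\psi)$, where
$X_{\rm av}$ is the group average of $X$. This vanishes, because
$X_{\rm av}\in{\cal M}$. Hence $\zeta$ is orthogonal to ${\cal K}$,
which proves ${\cal G}={\cal S}$.

Finally, we apply the projector that averages over time-independent
gauge transformations. It fixes the singlets. It annihilates a
monomial in the links, unless the monomial can be closed into a loop
by temporal links in $t\ge0$. Several loops may be joined into one by
retraced segments. The vectors $[W_{\cal C}]$ therefore span the space
${\cal H}_s$ generated by all singlets, which is statement (i).

By Eq.~(\ref{mg}), the spectral measure of $T$ in the vector
$[W_{\cal C}]-\langle W_{\cal C}\rangle\Omega$ is supported in
$[0,e^{-m_g}]$. Conversely, a spectral gap implies Eq.~(\ref{mg}).
Thus
\begin{equation}
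\big\|\,T|_{{\cal H}_s\ominus\Omega}\,\big\|=e^{-m_g}.
\label{gap}
\end{equation}

\section{Phase diagram and gauge correlations}
\label{phases}

\subsection{Existence of the two phases}

In App.~\ref{appIR} we show that the Fourier transform of $G$ is a
point mass at zero momentum plus an integrable function. Hence the
limit $M^2$ exists. We also obtain
\begin{equation}
G(0)-M^2\le1.52\left(1-{1\over N^2}\right)
\left({2\over\beta}+{1\over\beta^2}\right).
\label{LRO}
\end{equation}
Since $G(0)=1-1/N$, we have $M^2>0.17\,G(0)$ for $\beta\ge6$, for any
$N\ge2$ and $\beta_g$. The threshold is far from optimal.

For small $\beta$ we condition on the links. Dobrushin's
criterion~\cite{Georgii} then holds for the spins when
$\beta<\beta_0(N)$, uniformly in the links. The conditional measure is
unique, hence U($N$) invariant, and it clusters exponentially. Thus
$M=0$ in this region, for any $\beta_g$.

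\subsection{Behavior along the transition line}

We now prove Eq.~(\ref{main}). It is trivial for $m_g=0$, since
$G-M^2$ is positive definite, so we assume $m_g>0$. For $x$ in the
plane $t=0$, let $d^\alpha_x=q^\alpha_x-q^\alpha_{x+\hat1}$. Consider
the singlets
\begin{equation}
S_r=\sum_\alpha d^\alpha_0\,d^\alpha_{r\hat2}.
\end{equation}
They satisfy $|S_r|\le2$, and
$\langle S_r\rangle=2G(r\hat2)-2G(r\hat2+\hat1)$ tends to zero as
$r\to\infty$. Equation (\ref{gap}) gives
\begin{equation}
(S_r,T^tS_r)\le\langle S_r\rangle^2+4e^{-m_gt}.
\label{upper}
\end{equation}
The left-hand side equals
$\sum_{\alpha\gamma}\langle Y^{\alpha\gamma}_0
Y^{\alpha\gamma}_{r\hat2}\rangle$, with
$Y_x^{\alpha\gamma}=\Theta d_x^\alpha\,\tau^td_x^\gamma$. By the mean
ergodic theorem, its average over $1\le r\le R$ converges as
$R\to\infty$ to a number not smaller than
\begin{equation}
\sum_{\alpha\gamma}\langle Y_0^{\alpha\gamma}\rangle^2
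\ge{1\over n}\left[\int(1-u)^2u^t\,d\nu(u)\right]^2 .
\label{lower}
\end{equation}
Here $\nu$ is the sum of the spectral measures of $T$ in the vectors
$[q_0^\alpha]$, and we used $[d_0^\alpha]=(1-T)[q_0^\alpha]$.
Comparing Eqs.~(\ref{upper}) and (\ref{lower}) for large $t$, we see
that $\nu$ is supported in $[0,e^{-m_g/2}]\cup\{1\}$.

By symmetry we may take $x=t\hat1+y$, with $t=|x|$ and $y$ in the
time-zero plane. Then $G(x)=\sum_\alpha(q_0^\alpha,T^tq_y^\alpha)$.
The eigenvalue 1 contributes the limit of this expression for
$t\to\infty$, which is $M^2$. By the Schwarz inequality, the rest is
at most $G(0)e^{-m_gt/2}$ in modulus. This proves Eq.~(\ref{main}). In
the disordered phase it implies
\begin{equation}
\chi=\sum_xG(x)\le{\rm const}\times(1+\xi_g)^3 .
\end{equation}
Thus $\xi_g$ must diverge along the Heisenberg line found for $N=2$ in
Ref.~\cite{PV-19}.

To discuss first-order transitions, consider two states with the same
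couplings, and construct ${\cal H}$ from their equal-weight mixture.
For a singlet $F$ supported in $t\ge0$ and $i=1,2$,
\begin{equation}
|\langle F\rangle_i|^2\le\langle\Theta F\,F\rangle_i\le2\|[F]\|^2 .
\end{equation}
Hence $\langle F\rangle_1-\langle F\rangle_2$ is a continuous
functional on ${\cal H}_s$. If it vanishes on Wilson loops, it
vanishes identically by (i). Any jump of $M$ or of the energy is
therefore accompanied by a jump of some Wilson loop. This completes
the proof of (ii).

\subsection{Absence of a gap in the ordered phase}

If $m_g>0$, Eq.~(\ref{main}) shows that $\chi_c=\sum_x|G(x)-M^2|$ is
finite. We show that this forces $M=0$, using Mermin's
argument~\cite{Mermin-67}.

Let $h_x$ be real and finitely supported, with $\sum_xh_x=0$. Let
$\partial$ be the generator of $z^1_x\to e^{ish_x}z^1_x$. Integration
by parts gives
$\langle\partial F\rangle=\langle F\,\partial H\rangle$. In
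particular,
\begin{equation}
\langle(\partial H)^2\rangle=\langle\partial^2H\rangle
\le K\|\nabla h\|^2 .
\end{equation}
The field $\phi_x=Q_x^{21}$ satisfies $\partial\phi_x=ih_x\phi_x$,
$|\phi_x|\le1$, and $\langle\phi_x\bar\phi_y\rangle=G(x-y)/n$. We take
$F=\bar\phi_y\sum_xh_x\phi_x$ and let $y\to\infty$. Then
$|\langle\partial F\rangle|\to M^2\|h\|^2/n$, while
$\langle|F|^2\rangle\le\chi_c\|h\|^2/n$. The Schwarz inequality yields
\begin{equation}
M^4\le nK\chi_c\,\|\nabla h\|^2/\|h\|^2 .
\end{equation}
The right-hand side is arbitrarily small for slowly varying $h$.
Therefore $M>0$ implies $m_g=0$.

Assume in addition that Wilson loops cluster. By (i), the only vectors
of ${\cal H}_s$ fixed by $T$ are the multiples of $\Omega$. All
singlets then cluster along $\hat1$, and by symmetry along $\hat2$.
Let $F,F'$ be singlets, and let $F'_r$ be the translate of $F'$ by
$r\hat2$. We have
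\begin{equation}
\lim_{r\to\infty}(FF'_r,T^tFF'_r)=(F,T^tF)\,(F',T^tF').
\end{equation}
Convergence of moments on $[0,1]$ implies weak convergence of the
spectral measures. The spectrum of $T$ on ${\cal H}_s$ is thus closed
under multiplication. Since $m_g=0$, it accumulates at 1. It is
therefore the whole interval $[0,1]$, and the spectrum of $-\ln T$ is
$[0,\infty)$. This completes the proof of (iii).

\subsection{Wilson lines and plaquette correlations}

Our results are compatible with the data of Ref.~\cite{PV-19}. The
length $\xi_z$ measured there governs the decay of
\begin{equation}
G_V(t)={\rm Re}\,\Big\langle\bar z_0\cdot z_{t\hat1}
\prod_{j=0}^{t-1}\lambda_{j\hat1,1}\Big\rangle .
\end{equation}
It can be bounded as in the perimeter-law estimate of Simon and
Yaffe~\cite{SY-82}. Before gauge fixing, the links of a straight line
are independent given all other variables, because no plaquette
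contains two of them. Each has a density proportional to
$e^{{\rm Re}\,(J\lambda)}$, with $|J|\le J_0=K+8\beta_g$. Hence
$|G_V(t)|\le[I_1(J_0)/I_0(J_0)]^t$, and
\begin{equation}
\xi_z\le{1\over\ln[I_0(J_0)/I_1(J_0)]}=2J_0+O(1).
\label{xiz}
\end{equation}
The same bound holds for Polyakov loops. So $\xi_z$ is always finite
and grows at most linearly with $\beta_g$, as observed.

However, $1/\xi_z$ is the self-energy of a static charge, and not an
excitation energy of the system without sources. The argument leading
to Eq.~(\ref{xiz}) applies equally to the Coulomb phase in four
dimensions, where the photon is massless.

The soft modes appear in the connected correlation of two distant
loops. Statement (iv) exhibits them for the smallest loop. The
function $C(t)=\langle\Phi_0\Phi_t\rangle=(\Phi_0,T^t\Phi_0)$ is
logarithmically convex. Its decay rate is therefore at most
$\ln[C(t)/C(t+1)]$, for any $t$. By Eq.~(\ref{tail}), this bound tends
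to $6/t+o(1/t)$ as $\beta\to\infty$. Since $t$ is arbitrary, the mass
defined by the elementary plaquette alone tends to zero in this limit.
The amplitude of the tail is proportional to $N-1$, consistently with
the gap of the one-component model.

\section{Conclusions}
\label{concl}

We have shown that the gauge field of the multicomponent compact AH
model couples to every singlet state, for all $N\ge2$ and all positive
couplings. The gauge sector is massive when $\beta$ and $\beta_g$ are
small~\cite{OS-78}. Its correlation length diverges at any transition
with a divergent susceptibility, and it is infinite in the whole
ordered phase. The picture of Ref.~\cite{PV-19} is thus confirmed as
regards the existence of an ordered and a disordered phase and the
finiteness of $\xi_z$. The conclusion that gauge correlations are
massive at all finite couplings does not hold.

Statements (i)--(iii) remain true for matter of any integer charge
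$q\ge1$. In Sec.~\ref{nn} one replaces $\lambda$ and $e^{is}$ in $R_s$
by their $q$th powers and rescales $s$; the other steps are unchanged.

These results do not conflict with the LGW description of the
transition, in which Wilson loops should be represented by invariant
composites of the order parameter. They do show that LGW and charged
transitions cannot be told apart by whether $\xi_g$ stays finite. One
should instead compare the scaling dimensions of the gauge
observables.

Two questions remain open. First, $\xi_g=\infty$ means that Wilson
loops have no common exponential decay rate. We expect the elementary
plaquette correlation to decay as $t^{-6}$ throughout the ordered
phase, but we have proved this only in the limit (\ref{tail}). Second,
our arguments do not decide whether the order of the transition is
independent of $\beta_g$.

\appendix

\section{Infrared bound for the order parameter}
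\label{appIR}

We follow the strategy of Fr\"ohlich, Simon and
Spencer~\cite{FSS-76}. Their shift of the spins is not gauge
covariant, so we replace it with a linear transformation of an
auxiliary field.

We work on a periodic lattice and consider the reflection that
exchanges $t=0$ and $t=1$. We set to 1 the temporal links in the two
layers that it cuts. Write $z_x$ and $z'_x$ for the spins at $t=0$ and
$1$. In this appendix a dot denotes the real scalar product of
$\mathbb{C}^N=\mathbb{R}^{2N}$. On each temporal link of this layer we
use
\begin{equation}
e^{Kz\cdot z'}\propto\int d^{2N}y\;e^{-K|y-z|^2-K|y-z'|^2}.
\end{equation}
Given the spins, $y_x=(z_x+z'_x)/2+\eta_x$, where the real components
of $\eta_x$ are independent centered Gaussians of variance $1/(4K)$.

Fix $\sigma=\sigma^\alpha$ and a real, finitely supported $f_x$.
Define
\begin{align}
v&=\sum_xf_x\,(\sigma y_x)\cdot\nabla_{y_x},\\
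A&=2K\sum_xf_x\,(\sigma y_x)\cdot(z_x-y_x),
\end{align}
and let $A'$ be given by the same expression with $z'$. The vector
field $v$ has zero divergence, so
$\langle vF\rangle=-\langle F(A+A')\rangle$.

At fixed $y$, the two halves of the lattice interact through positive
definite kernels, and $A'$ is the reflection of $A$. Therefore
$\langle AA'\rangle\ge0$, and
\begin{align}
\langle(A-A')^2\rangle&\le\langle(A+A')^2\rangle
=-\langle v(A+A')\rangle\nonumber\\
&=4K\sum_xf_x^2\,
\langle(\sigma^2y_x)\cdot\eta_x+|\sigma y_x|^2\rangle\nonumber\\
&=\sum_xf_x^2\,\big[K\langle|\sigma(z_x+z'_x)|^2\rangle+4\big].
\end{align}
In the last step we used that $\sigma^2$ has trace 2 on
$\mathbb{R}^{2N}$. The average of $A-A'$ over $y$ is
$K\sum_xf_xd^\alpha_x$. We apply Jensen's inequality and sum over
$\alpha$, using $\sum_\alpha(\sigma^\alpha)^2=n/N$. This gives
\begin{equation}
\sum_\alpha\Big\langle\Big(\sum_xf_xd^\alpha_x\Big)^2\Big\rangle
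\le\kappa\|f\|^2,\qquad
\kappa={4n\over NK}+{4n\over K^2}.
\label{layer}
\end{equation}
The inequality passes to any state.

Let $\nu_f$ be the sum over $\alpha$ of the spectral measures of $T$
in the vectors $[\sum_xf_xq_x^\alpha]$. The left-hand side of
Eq.~(\ref{layer}) is $2\int(1-u)\,d\nu_f$. The Fourier transform of
$u^{|t|}$ is the Poisson kernel, which obeys
\begin{equation}
{(1-\cos p_1)(1-u^2)\over1-2u\cos p_1+u^2}\le2(1-u),
\end{equation}
because the left-hand side is largest at $p_1=\pi$ (this monotonicity
is also used in Ref.~\cite{ADC-21}).

Let $d\widetilde G(p)$ be the positive measure whose Fourier
coefficients are $G(x)$. It is even in the transverse momentum, and
$|\tilde f|^2$ can approximate any even nonnegative continuous
function of that momentum. The last two inequalities therefore give
$(1-\cos p_1)\,d\widetilde G\le\kappa\,d^3p/(2\pi)^3$. Adding the
three directions, we obtain for $p\ne0$
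\begin{equation}
d\widetilde G(p)\le{3\kappa\over\sum_\mu(1-\cos p_\mu)}\,
{d^3p\over(2\pi)^3}.
\end{equation}
By Watson's integral, the right-hand side has total mass
$3\kappa\times0.50546\ldots<1.52\,\kappa$. With $K=2N\beta$ this is
Eq.~(\ref{LRO}).

\section{Plaquette correlations for $\beta\to\infty$}
\label{appLT}

We prove Eq.~(\ref{tail}). The temporal gauge is not used here, and
constants may depend on $N$, $\beta_g$ and $t$.

We first control the fluctuations. For a link $\ell$ from $x$ to $y$,
let $\delta_\ell=|z_x-\lambda_\ell z_y|$. Let $Z(K)$ be the partition
function with the hopping weight normalized as
$e^{-K\delta_\ell^2/2}$. Each link belongs to four unit cubes, so the
chessboard estimate~\cite{FILS-78} gives
\begin{equation}
\langle e^{K\delta_\ell^2/16}\rangle\le[Z(K/2)/Z(K)]^{1/L^3}.
\label{chess}
\end{equation}
The plaquette weights change $Z^{1/L^3}$ by a bounded factor. Without
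them, each link integral equals
\begin{equation}
e^{-K}I_0(K|w_{xy}|)\le{\rm const}\times K^{-1/2}
e^{-K(1-|w_{xy}|)/2}.
\label{linkint}
\end{equation}
Integrating the spins along a spanning tree, we find
$Z^{1/L^3}\le{\rm const}\times K^{-N-1/2}$ for $L\to\infty$. A lower
bound of the same form follows by restricting all spins to
$1-|z_x^1|^2\le1/K$. Thus the right-hand side of Eq.~(\ref{chess}) is
bounded, and so are all moments of $\sqrt K\delta_\ell$.

Next we express the flux through the spins. Label the corners of $p$
as $1,2,3,4$ in cyclic order, and orient its links accordingly. Set
$j_\ell={\rm Im}\,(\lambda_\ell w_{xy})$ and
$B_p={\rm Im}\,(w_{12}w_{23}w_{34}w_{41})$. If $\delta$ is the largest
$\delta_\ell$ on nearby links, then $B_p=O(\delta^2)$. Comparing
phases in
$\prod(\lambda_\ell w_{xy})=e^{i\theta_p}\prod w_{xy}$, we obtain
\begin{equation}
\sin\theta_p=\sum_{\ell\in p}j_\ell-B_p+O(\delta^3).
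\end{equation}
If $F$ does not depend on $\lambda_\ell$, integration by parts gives
\begin{equation}
\langle j_\ell F\rangle={2\beta_g\over K}\sum_{p\ni\ell}
\pm\langle F\sin\theta_p\rangle .
\end{equation}
Hence $j_\ell$ may be replaced by a term $O(\delta/K)$. For $t\ge2$ we
can do this successively on the two plaquettes $p,p'$. The moment
bounds then yield
\begin{equation}
K^2\langle\Phi_0\Phi_t\rangle
=K^2\langle B_pB_{p'}\rangle+O(K^{-1/2}).
\end{equation}

It remains to find the limiting distribution of $KB_p$ and $KB_{p'}$.
Fix a cube $\Lambda$ of side $R$, centered at the origin and
containing both plaquettes. By a global rotation we align one spin
just outside $\Lambda$ with the first axis. By a gauge transformation
we write $z_x=(\sqrt{1-|\pi_x|^2},\pi_x)$, with
$\pi_x\in\mathbb{C}^{N-1}$. Equation (\ref{LRO}) gives
\begin{equation}
\langle|\pi_x|^2\rangle\le2[G(0)-M^2]\le{\rm const}/K,
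\label{pibound}
\end{equation}
uniformly in $x$ and $R$.

We condition on all variables except the spins of $\Lambda$ and the
links attached to them. The boundary values of $\sqrt K\pi$ and
$\sqrt K\delta_\ell$ are tight as $K\to\infty$. The plaquette weights
are bounded above and below and tend to constants. The link integral
(\ref{linkint}) is asymptotic to
$(2\pi K)^{-1/2}e^{-K|\pi_x-\pi_y|^2/2}$. By Laplace's method, along
subsequences $\sqrt K\pi$ converges in distribution in $\Lambda$ to a
Dirichlet free field plus an independent harmonic function.

The harmonic part has a bounded second moment by
Eq.~(\ref{pibound}). By the gradient estimate for discrete harmonic
functions, its differences near the two plaquettes are $O(1/R)$ in the
$L^2$ norm. As $R\to\infty$, the differences of
$\sqrt K\pi=\varphi+i\varphi'$ therefore become those of $2(N-1)$
independent real free fields with covariance $D$.

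The variable $B_p$ depends neither on $R$ nor on the chosen frame, and
\begin{equation}
B_p={\rm Im}\,[(\bar\pi_3-\bar\pi_1)\cdot(\pi_4-\pi_2)]+O(|\pi|^4).
\end{equation}
The moment bounds give uniform integrability, so we may evaluate the
limit of $K^2\langle B_pB_{p'}\rangle$ by Wick's theorem. Field
differences along parallel diagonals of $p$ and $p'$ have covariance
$2[D(t,0,0)-D(t,1,1)]$. Those along orthogonal diagonals are
uncorrelated. Each of the $N-1$ complex components gives two equal
contractions, and Eq.~(\ref{tail}) follows.

Finally, with $\cosh e(k)=3-\cos k_2-\cos k_3$,
\begin{align}
D(t,0,0)-D(t,1,1)&=\int{d^2k\over(2\pi)^2}\,
{1-\cos k_2\cos k_3\over2\sinh e(k)}\,e^{-t\,e(k)}\nonumber\\
&={1\over4\pi t^3}\,[1+O(t^{-2})],
\end{align}
which gives the large-distance behavior stated in (iv).

\end{document}
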